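# Twin-Field Quantum Key Distribution without Phase Post-Selection at the Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twin-field quantum key distribution (TF-QKD) without phase post-selection has a key rate proportional to $\sqrt\eta$, where $\eta$ is the channel transmittance. Its best known loss-only rate, $0.0714\sqrt\eta$, is twenty times below the single-repeater capacity. We close this gap with users who only prepare and send pulses, and one untrusted relay who only measures and announces. The price is that the honest relay measures a block of pulses jointly. For the original code states $|\pm\sqrt\mu\rangle$ we find the optimal rate over all relay measurements in closed form, and it reaches $0.193\sqrt\eta$. For arbitrary coherent-state alphabets the optimum at high loss is $\sqrt\eta/(2\ln2)\approx0.721\sqrt\eta$. With photon-number code states the protocol approaches the capacity $-\log_2(1-\sqrt\eta)$ at every loss. Security is proved against coherent attacks, with finitely many test states and no phase randomization.

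## I. Introduction

Quantum key distribution (QKD) gives two remote users, Alice and Bob, a key whose secrecy needs no computational assumption [1]. Loss limits its rate: a direct link of transmittance $\eta$ yields at most $-\log_2(1-\eta)$ bits per optical mode [2]. TF-QKD [3] escapes this limit by placing an untrusted relay halfway, as in measurement-device-independent (MDI) QKD [4]. Each pulse then crosses one arm of transmittance $t=\sqrt\eta$. The relevant limit becomes the single-repeater capacity $-\log_2(1-t)\approx1.443\,t$ [5].

Early variants of TF-QKD relied on phase randomization and post-selection [6]. Cui et al. [7] removed both from the code mode and proved that the states $|\pm\sqrt\mu\rangle$ still give a rate of order $t$. Similar protocols appeared independently in Refs. [8,9]. Using infinitely many coherent test states, Lin and Lütkenhaus [9] found the exact loss-only rate of this code mode with the usual two-detector relay,

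$$R_{\rm LL}=(1-e^{-2t\mu})\Big[1-h\Big(\frac{1-e^{-4\mu+2t\mu}}2\Big)\Big],\tag{1}$$

where $h$ is the binary entropy. At high loss its maximum over $\mu$ is $0.0714\,t$. Later work treated finite test sets and more phases [10], finite keys [11] and Gaussian modulation [12]. We know of no laser-based TF-QKD protocol with a larger loss-only coefficient.

Stronger relays have also been studied. Adaptive and memory-assisted MDI-QKD pair up photons from different pulses [13]. Even with ideal dual-rail single photons, they give at most one bit per pair of received photons, hence at most $t/2$ per mode. The capacity itself is reached by entanglement distillation, which needs quantum memories at the users [5,14]. Nested constructions can exceed it [15], but they fall outside the single-relay setting.

This leaves the question of how much key prepare-and-send users can obtain from one untrusted measurement. We show that they obtain as much as they would by reverse reconciliation with a trusted relay, and we determine the resulting optimal rates. Section II describes the protocol and Section III states its security. Section IV finds the optimal rate for the code mode of Ref. [7], and Section V treats larger alphabets. Section VI concludes. The longer proofs are in the appendices.

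## II. Block TF-QKD

The users fix a finite alphabet $\mathcal A=\{p_x,|\psi_x\rangle\}$ of pure single-mode states. The code mode of Ref. [7] is $\mathcal A=\{\tfrac12,|\pm\sqrt\mu\rangle\}$. The honest relay has a *front end*, a quantum channel that converts each received pulse into $q$ qubits.

One trial consists of $n$ pulses from each user. The following public objects are constructed in Appendix A:

- an invertible binary $qn\times qn$ matrix $G$, whose output is split as $G\mathbf y=(s,k,w)$, with $k$ of length $l$;
- a decoder $\hat k(\mathbf x,s)$;
- a finite set $\mathcal J\subset\mathbb C^n$ of test amplitudes and a real score function $S$.

We also fix $0<\theta\le\delta\le1/14$ and the number $N$ of trials. Put $N_0=\lceil(1-\delta)(1-\theta)^2N\rceil$ and $\varphi(\epsilon)=h(\epsilon)+\epsilon l$.

**Step 1.** In each trial, each user independently selects test mode with probability $\theta$, and code mode otherwise.

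**Step 2.a.** In code mode, the user draws $\mathbf x=(x_1,\dots,x_n)$ independently from $p$ and sends $|\psi_{\mathbf x}\rangle=\bigotimes_i|\psi_{x_i}\rangle$.

**Step 2.b.** In test mode, the user draws $\beta$ uniformly from $\mathcal J$ and sends the $n$-mode coherent state $|\beta\rangle$.

**Step 3.** The relay announces a string $z=(s_A,s_B,d,u)$. The next trial starts only after $z$ is received. An honest relay obtains $z$ as follows.

1. It applies the front end to every pulse.
2. It applies the CNOT circuit $|\mathbf y\rangle\mapsto|s,k,w\rangle$ to each user's qubits.
3. It adds $k_A$ into the register of $k_B$, which then holds $d=k_A\oplus k_B$.
4. It measures $s_A,s_B,d$ in the computational basis. It measures all other qubits in the Hadamard basis, with result $u$.

**Step 4.** After $N$ trials the users reveal their modes and test amplitudes. A trial is a code trial or a test trial if both chose that mode. They abort unless there are at least $N_0$ code trials and

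$$\sum_{\text{test trials}}S(z,\beta_A,\beta_B)\le4\delta\theta^2N.\tag{2}$$

In each of the first $N_0$ code trials, Alice's raw symbol is $a=\hat k(\mathbf x_A,s_A)$ and Bob's is $b=\hat k(\mathbf x_B,s_B)\oplus d$.

**Step 5.** Alice sends a hash of her raw string, of length $\lceil N_0(\varphi(2\delta)+\delta)\rceil$. Bob looks for a matching string that differs from his in at most $2\delta N_0$ symbols. They verify the result with a hash of length $\lceil N_0\delta\rceil$ and abort on failure. Finally they hash the string to

$$L=\big\lfloor N_0[\,l-\varphi(7\delta)-\varphi(2\delta)-3\delta\,]\big\rfloor-2\tag{3}$$

bits. All hashes are two-universal with fresh public seeds.

The key rate is $R=L/(nN)$, in bits per pulse pair as in Eq. (1). The users need no quantum memory. The relay emits no light and never waits for a message from them.

## III. Main results of security proof

We make the usual MDI assumptions: the sources are trusted and the classical channel is authenticated. Eve controls both arms and the relay, and she may keep a quantum memory across trials.

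The honest devices matter only for the rate at which the protocol succeeds. Let both arms be the same memoryless channel, which may be noisy. An arm followed by the front end has an isometric dilation

$$V|\psi_x\rangle=\sum_{y\in\{0,1\}^q}|y\rangle|\gamma_{x,y}\rangle_E,\tag{4}$$

where $E$ contains everything that is lost or discarded. Define

$$\omega_{XYE}=\sum_{x,y}p_x|x,y\rangle\langle x,y|\otimes|\gamma_{x,y}\rangle\langle\gamma_{x,y}|,\qquad r=H(Y|E)_\omega-H(Y|X)_\omega.\tag{5}$$

Thus $r$ is the reverse-reconciliation rate [16] between one user and a *trusted* relay that measures $Y$.

**Result 1.** *Let $0<\delta<\min(r,1/14)$. There are $n,G,\hat k,\mathcal J,S$ with $l\ge n(r-\delta)$ such that the following holds for every $0<\theta\le\delta$.*

*(i) Against every attack, the protocol is $\epsilon_{\rm cor}$-correct and $\epsilon_{\rm sec}$-secret in the composable sense [17], with*

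$$\epsilon_{\rm cor}=2^{-N_0\delta},\qquad\epsilon_{\rm sec}=2e^{-N\delta^2/(4B^2)}+2^{-N_0\delta/2},\qquad B=\max\{4,\ \theta^{-2}\max|S|\}.\tag{6}$$

*(ii) With honest devices, the abort probability tends to zero as $N\to\infty$.*

*Consequently every rate below $r$ is achievable with an untrusted relay.*

The last statement follows from Eq. (3). For small $\delta$ the limiting rate is at least $(1-\delta)^3[(1-9\delta)(r-\delta)-h(7\delta)-h(2\delta)-3\delta]$, which tends to $r$.

The idea of the proof is as follows. A trusted relay would measure $\mathbf y$ on each side, announce the syndromes $s_A,s_B$, and announce the parity $d$ of the two hashed keys [18]. Our relay computes the same announcements coherently and erases everything else by measuring it in the conjugate basis. Each user can decode $\mathbf y$, so this erasure has almost no effect on the code trials. It does change the relay's measurement operators, and the test trials certify that change.

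Running classical post-processing coherently is an idea of Refs. [16,19], and certifying the relay with coherent test states is due to Ref. [9]. For coherent attacks we use complementarity [20] with a martingale estimate, as in Refs. [11,21]. Appendix A gives the full proof.

## IV. Optimal key rate with binary phase coding

From now on each arm is a pure-loss channel with $0<t<1$. Let $\mathcal A=\{p_x,|\alpha_x\rangle\}$ consist of coherent states. The relay receives $|\sqrt t\alpha_x\rangle$, and $E$ holds $|\sqrt{1-t}\,\alpha_x\rangle$. Define

$$C(\mathcal A)=\sup I(X;Y|E),\tag{7}$$

where $Y$ is the outcome of any finite measurement on one received pulse.

To speak of optimality we consider all protocols of the following kind.

- Alice's pulses do not depend on any message.
- Given a record $T$ of the positions and states of her test pulses, her other pulses are drawn independently from $\mathcal A$.
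- Bob sends any states and keeps a classical record.
- The relay makes any joint measurement of all pulses and announces the outcome. Arbitrary two-way public discussion follows.

The *optimal rate for $\mathcal A$* is the supremum of the rates achievable with arbitrarily small entropy $H(T)$ per pulse. The class contains the protocol of Ref. [7] with rare decoy trials. It also contains ours, as $\theta\to0$.

**Result 2.** *The optimal rate for a coherent-state alphabet $\mathcal A$ is $C(\mathcal A)$. For $\mathcal A=\{\tfrac12,|\pm\sqrt\mu\rangle\}$ it equals*

$$C_2(\mu,t)=1-\mathcal E(\kappa)-\mathcal E(e^{-2t\mu})+\mathcal E(\kappa e^{-2t\mu}),\tag{8}$$

*where $\kappa=\sqrt{1-e^{-4(1-t)\mu}}$ and $\mathcal E(v)=h\big(\tfrac12(1-\sqrt{1-v^2})\big)$.*

The optimal front end has $q=1$. It maps the minimum-error (Helstrom) basis of the two received states to the computational basis. Receivers for point-to-point phase-shift keying were optimized within a restricted family in Ref. [22]. Result 2 covers all measurements, including collective ones.

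At high loss, Eq. (8) becomes

$$C_2(\mu,t)=\frac{2\mu t}{\ln2}\big[1-\sinh(2\mu)\ln\coth\mu\big]+O(t^2).\tag{9}$$

For $\mu=0.22$ the coefficient of $t$ is $0.1935$. The same two-state code mode therefore supports 2.7 times the best rate allowed by Eq. (1).

A joint measurement is necessary to reach this rate.

**Result 3.** *Fix $\mu$ and use the code states $|\pm\sqrt\mu\rangle$ on both sides. If the relay applies one measurement, however chosen, to each pulse pair separately, then*

$$\limsup_{t\to0}\frac Rt\le2\mu\,\mathcal E(e^{-4\mu})\le\frac{\ln2}{2e}<0.128.\tag{10}$$

Results 2 and 3 are proved in Appendix B.

## V. Optimal key rate with larger alphabets

Let $C_{\rm coh}(t)$ be the supremum of $C(\mathcal A)$ over all finite coherent-state alphabets. The alphabet may depend on $t$, and its size and energy are unrestricted.

**Result 4.** *For every $t$,*

$$C_{\rm coh}(t)\ge\frac1t\log_2\frac1{1-t}-\log_2e=\frac1{\ln2}\Big(\frac t2+\frac{t^2}3+\cdots\Big).\tag{11}$$

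*As $t\to0$,*

$$C_{\rm coh}(t)\le\frac t{2\ln2}\Big[1+O\big(t^{1/4}\sqrt{\ln(1/t)}\big)\Big].\tag{12}$$

The proof is in Appendix B. The right side of Eq. (11) is the known rate of heterodyne QKD over a *single arm* [2,23]. Here it is obtained over the whole distance. It is ten times the best value of Eq. (1) at high loss, and it exceeds the ceiling $t/2$ of the single-photon schemes of Ref. [13].

Equation (12) shows that no coherent-state alphabet and no relay can improve this coefficient. Its proof also applies to a direct link whose receiver measures before the public discussion. For such links, the familiar factor of two between coherent-state QKD and the bound of Ref. [2] cannot be removed with independently modulated pulses.

Nonclassical code states recover the remaining factor of two.

**Result 5.** *With photon-number code states and coherent test states, the protocol achieves every rate below $-\log_2(1-t)$. No protocol with one middle node achieves more.*

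*Proof.* Take $|\psi_x\rangle=|x\rangle$ with $p_x\propto[\nu/(\nu+1)]^x$ for $0\le x<2^q$. Let the front end coherently map the number state $|y\rangle$ to the qubit string $y$, for $y<2^q$. Then

$$|\gamma_{x,y}\rangle=\sqrt{\tbinom xyt^y(1-t)^{x-y}}\;|x-y\rangle.$$

The state $\omega$ is classical with $E=X-Y$. Hence $H(YE)=H(YX)$ and $r=H(X)-H(E)$.

Let $g(\nu)=(\nu+1)\log_2(\nu+1)-\nu\log_2\nu$. The mean of $E$ is at most $(1-t)\nu$, so $H(E)\le g((1-t)\nu)$. Also $H(X)\to g(\nu)$ as $q\to\infty$. By Result 1, every rate below $g(\nu)-g((1-t)\nu)$ is achievable. This is the reverse coherent information [24], and it tends to $-\log_2(1-t)$ as $\nu\to\infty$. The converse is the single-repeater bound [5]. ∎

The table collects the high-loss coefficients. All entries are evaluations of closed formulas.

| Code states | Relay measurement | $R/\sqrt\eta$ | Origin |
|---|---|---|---|
| Binary phase, best $\mu$ | Beam splitter and two detectors | 0.0714 | Ref. [9] |
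| Binary phase, any fixed $\mu$ | Any, pair by pair | below 0.128 | Result 3 |
| Binary phase, $\mu=0.22$ | Joint | 0.1935, optimal | Result 2 |
| Best coherent alphabet | Joint | 0.721, optimal | Result 4 |
| Photon-number states | Joint | 1.443, the capacity | Result 5 |

## VI. Conclusion

We have determined the optimal key rate of the code mode of Ref. [7], and the optimal high-loss rate over all coherent-state alphabets. We have also shown that prepare-and-send users can approach the single-repeater capacity through an untrusted measurement. All these rates are secure against coherent attacks, and none requires phase randomization or phase post-selection.

These are capacity results, not a near-term proposal. They do not raise the loss-only rate of the two-detector relay, for which Eq. (1) is already exact. Our honest relay needs a coherent optical-to-qubit interface and a large CNOT circuit. We give no useful bound on $|\mathcal J|$ or $B$, so the number of trials required may be very large. Finding efficient tests, and finding $C_{\rm coh}(t)$ exactly at finite loss, remain open.

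## Appendix A: Security proof

Distances between states are trace distances $\frac12\|\cdot\|_1$. There are finitely many inputs and announcements, so Eve's system may be taken finite-dimensional. We use three standard facts about two-universal hashing [17].

- **(F1)** For $\omega^{\otimes n}$, hash $\mathbf y$ at a fixed rate above $H(Y|X)$. Then $\mathbf y$ can be decoded from $\mathbf x$ and the hash, with average error tending to zero.
- **(F2)** A hash at a fixed rate below $H(Y|E)$ has vanishing average distance from a uniform string independent of $E^n$.
- **(F3)** Suppose a subnormalized classical-quantum state obeys $\rho_{AE}\le2^{-H}\mathbb 1\otimes\sigma_E$ with $\operatorname{tr}\sigma_E\le1$. Then an $L$-bit hash of $A$ is within $2^{-(H-L)/2}$ of uniform and independent of $E$ and the seed.

### 1. One honest code trial

We construct $n$, $G$ and $\hat k$, with $l\ge n(r-\delta)$, such that an honest code trial satisfies

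$$\Pr[a\ne b]\le\delta,\qquad\tfrac12\big\|\rho_{aZE}-2^{-l}\mathbb 1\otimes\rho_{ZE}\big\|_1\le\delta.\tag{A1}$$

Here $E$ denotes the environments of all $2n$ pulses.

Let $s$ have $\lceil n(H(Y|X)+\delta/3)\rceil$ bits. Let $(s,k)$ together have $\lfloor n(H(Y|E)-\delta/3)\rfloor$ bits. Then $l\ge n(r-\delta)$ for large $n$.

Draw $G$ uniformly from the invertible matrices. For $\mathbf y\ne0$, the vector $G\mathbf y$ is uniform over the nonzero vectors. Hence any initial set of rows of $G$ is a two-universal hash. By (F1) and (F2), for any $\epsilon>0$ and large $n$, some fixed $G$ has both of these properties:

- A decoder $(\hat k,\hat w)(\mathbf x,s)$ returns $(k,w)$ except with probability $\epsilon$.
- The pair $(s,k)$ is within $\epsilon$ of uniform and independent of that arm's environment.

Consider a *reference relay* that measures all its qubits in the computational basis. It announces $s_A,s_B,d$ and a fresh uniform string $u$. For this relay, $(s_A,k_A,s_B,k_B)$ is within $2\epsilon$ of uniform and independent of $E$. Also $a=b=k_A$ except with probability $2\epsilon$. So $(a,b,Z,E)$ is within $4\epsilon$ of an ideal state, in which $a=b$ is uniform and independent of $ZE$.

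We now compare it with the relay of Step 3. Let $\sigma$ be the joint state of $\mathbf x_A$, $\mathbf x_B$, the relay's qubits and $E$, just after $G$ is applied. Let $P$ project onto the computational basis states for which both decoders are right. Then $\operatorname{tr}P\sigma\ge1-2\epsilon$. By the gentle measurement lemma, $\sigma'=P\sigma P/\operatorname{tr}P\sigma$ is within $\sqrt{2\epsilon}$ of $\sigma$.

In $\sigma'$, fixing $\mathbf x_A,\mathbf x_B,s_A,s_B$ leaves all other qubits in one computational basis state. Their Hadamard outcomes are then uniform and independent of $E$. Thus the two relays produce the same state of $(\mathbf x_A,\mathbf x_B,Z,E)$ from $\sigma'$.

The real trial is therefore within $4\epsilon+2\sqrt{2\epsilon}$ of the ideal state. Choose $\epsilon$ so that this is at most $\delta/2$. Replacing the ideal marginal on $ZE$ by the real one costs at most another $\delta/2$, and Eq. (A1) follows.

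### 2. Phase errors and the score

Replace the two code-mode sources by

$$|\Xi\rangle=\sum_{\mathbf x_A,\mathbf x_B}\sqrt{p_{\mathbf x_A}p_{\mathbf x_B}}\;|\mathbf x_A,\mathbf x_B\rangle_Q\,|\psi_{\mathbf x_A}\rangle|\psi_{\mathbf x_B}\rangle,$$

where the users keep $Q$. Once $z$ is known, an isometry $J_z$ writes $a$ into a new $l$-qubit register $K$.

The honest relay measures all its qubits with rank-one projectors. Given $z$, the honest state of $KQE$ is therefore pure. Its marginal on $KE$ is the classical-quantum state $\rho^z_{aE}$, because $Q$ determines $a$. Let $\delta_z$ be the distance of this marginal from $2^{-l}\mathbb 1\otimes\rho_E^z$. By Eq. (A1), the mean of $\delta_z$ is at most $\delta$.

By Uhlmann's theorem, there is an isometry $U_z:Q\to K'Q'$ after which $KK'$ has squared fidelity at least $(1-\delta_z)^2$ with $2^{-l/2}\sum_a|a,a\rangle$. For announcements of honest probability zero, choose $U_z$ arbitrarily.

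Let $f\in\{0,1\}^l$ be the outcome of the commuting Pauli observables $\mathsf X_{K,j}\mathsf X_{K',j}$, $j=1,\dots,l$. Call $f\ne0$ a *phase error*. Its honest probability is at most $2\delta$.

We keep $J_z$ and $U_z$ fixed whatever Eve does. A phase error then corresponds to a fixed operator $0\le\Pi_z\le\mathbb 1$ on $Q$. If $z$ comes from an arbitrary POVM $F=\{F_z\}$ on the $2n$ emitted modes, the phase error probability is

$$e_{\rm ph}(F)=\sum_z\operatorname{tr}(F_z\Omega_z),\qquad\Omega_z=\operatorname{tr}_Q\big(\Pi_z|\Xi\rangle\langle\Xi|\big).\tag{A2}$$

Finite real combinations of coherent-state projectors are dense, in trace norm, among Hermitian trace-class operators. Otherwise the Hahn–Banach theorem would give a bounded $O\ne0$ with $\langle\beta|O|\beta\rangle=0$ for all $\beta$. This is impossible, since the Taylor coefficients of $e^{|\beta|^2}\langle\beta|O|\beta\rangle$ in $\beta,\bar\beta$ determine every Fock matrix element of $O$.

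There are finitely many $z$. So there exist a finite set $\mathcal J$ and a real function $S$ with

$$\sum_z\Big\|\Omega_z-\frac1{|\mathcal J|^2}\sum_{\beta_A,\beta_B\in\mathcal J}S(z,\beta_A,\beta_B)\,|\beta_A,\beta_B\rangle\langle\beta_A,\beta_B|\Big\|_1\le\delta.$$

Let $\bar S(F)$ be the expected score of a test trial. Since $\|F_z\|\le1$,

$$|e_{\rm ph}(F)-\bar S(F)|\le\delta\quad\text{for every POVM }F.\tag{A3}$$

In particular, $\bar S\le3\delta$ for honest devices.

### 3. Counting phase errors under a coherent attack

Imagine that $J_z$ and $U_z$ are applied and $f$ is measured right after each code trial. These operations commute with everything Eve does later. For trial $i$ define

$$D_i=\frac{\mathbf 1[\text{code trial with }f\ne0]}{(1-\theta)^2}-\frac{S\cdot\mathbf 1[\text{test trial}]}{\theta^2},\qquad|D_i|\le B.$$

Condition on the modes, test amplitudes, announcements and outcomes $f$ of all earlier trials. Trial $i$ is prepared after those announcements, so it is independent of Eve's conditional memory state. Her announcement therefore comes from some POVM $F$ on its $2n$ modes, and $F$ is the same for code and test trials.

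By Eq. (A3), the conditional mean of $D_i$ is at most $\delta$. The Azuma–Hoeffding inequality gives

$$\Pr\Big[\sum_iD_i>2\delta N\Big]\le\epsilon_1:=e^{-N\delta^2/(2B^2)}.$$

If $\sum_iD_i\le2\delta N$ and Eq. (2) holds, the number of phase errors is at most $6\delta(1-\theta)^2N\le7\delta N_0$.

Let $\mathbf f$ list the outcomes $f$ of the first $N_0$ code trials. Let $\mathcal T$ be the set of such lists with at most $7\delta N_0$ nonzero entries. We have shown that

$$\Pr[\text{Step 4 accepts and }\mathbf f\notin\mathcal T]\le\epsilon_1,\qquad\text{where }|\mathcal T|\le2^{N_0\varphi(7\delta)}.\tag{A4}$$

### 4. Secrecy, correctness and honest success

Now apply $J_z$ and $U_z$ without measuring $\mathbf f$. Let $|\Psi\rangle$ purify the whole system, with Eve holding a copy of the public record $m$. Measuring the registers $K$ in the computational basis gives Alice's actual raw string $\mathbf a$. Bob's string is the outcome of a measurement on the registers $K'Q'$, which we extend arbitrarily outside the range of $U_z$.

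Remove from $|\Psi\rangle$ the component in which Step 4 accepts and $\mathbf f\notin\mathcal T$. By Eq. (A4), this moves the state by at most $\sqrt{\epsilon_1}$. For each accepted record $m$, the remaining vector is $|\Psi'_m\rangle=\sum_{\mathbf f\in\mathcal T}|\Psi_{m,\mathbf f}\rangle$, where $|\Psi_{m,\mathbf f}\rangle$ lies in the eigenspace labelled by $\mathbf f$. The Cauchy–Schwarz inequality gives

$$|\Psi'_m\rangle\langle\Psi'_m|\le|\mathcal T|\sum_{\mathbf f\in\mathcal T}|\Psi_{m,\mathbf f}\rangle\langle\Psi_{m,\mathbf f}|.$$

Each operator $\mathsf X_{K,j}\mathsf X_{K',j}$ flips one bit of $\mathbf a$, acts trivially on Eve, and fixes $|\Psi_{m,\mathbf f}\rangle$ up to sign. In each such vector, $\mathbf a$ is therefore uniform and independent of Eve. Summing over the accepted $m$,

$$\rho'_{\mathbf aE}\le2^{-N_0[l-\varphi(7\delta)]}\,\mathbb 1\otimes\sigma_E,\qquad\operatorname{tr}\sigma_E\le1.\tag{A5}$$

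Step 5 discloses $\lambda\le N_0[\varphi(2\delta)+2\delta]+2$ hash bits, which multiplies this bound by at most $2^\lambda$. Restricting to successful verification can only decrease the operator on the left. By (F3) and Eq. (3), the final key is within $2^{-N_0\delta/2}$ of ideal. Restoring the removed component adds at most $2\sqrt{\epsilon_1}$, which gives $\epsilon_{\rm sec}$. The verification hash gives $\epsilon_{\rm cor}$. This proves (i).

With honest devices the trials are independent, $\bar S\le3\delta$ and $\Pr[a\ne b]\le\delta$. With probability tending to one, Step 4 then accepts and the raw strings differ in at most $2\delta N_0$ symbols. Bob has at most $2^{N_0\varphi(2\delta)}$ candidates, so a wrong one matches Alice's hash with probability at most $2^{-N_0\delta}$. This proves (ii). ∎

## Appendix B: Details of the key rate calculations

### 1. Proof of Result 2: general alphabets

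*Achievability.* The state of $E$ is determined by $X$, so $I(X;Y|E)=H(Y|E)-H(Y|X)$. Refining a measurement cannot decrease $I(X;Y|E)$. It therefore suffices to consider rank-one POVMs $\{|\phi_y\rangle\langle\phi_y|\}$ on the finite-dimensional span of the received states.

On that span, $\sum_y|y\rangle\langle\phi_y|$ is an isometry. Extend it to a channel on the whole mode and use it as the front end. Then $r=I(X;Y|E)$, and Result 1 applies.

*Converse.* Let Alice send $M$ pulses, and let Eve simply collect the light lost in Alice's arm. Let $Y$ consist of Bob's record and all announcements of the relay. Conditional mutual information does not increase under local processing and public discussion, and it bounds the asymptotic key length [25]. The key length is thus asymptotically at most

$$I(X^MT;Y|E^M)\le H(T)+I(X^M;Y|E^MT).$$

Fix $T$. The test positions then contribute nothing, and the remaining $X_i$ are independent. By the chain rule,

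$$\begin{aligned}I(X^M;Y|E^M)&=\sum_i\big[H(X_i|E_i)-H(X_i|YX^{i-1}E^M)\big]\\&\le\sum_iI(X_i;YX_{\ne i}|E_i)\le M\,C(\mathcal A).\end{aligned}\tag{B1}$$

The first inequality holds because $X^{i-1}$ and $E_{\ne i}$ can be prepared from $X_{\ne i}$. The second holds because $(Y,X_{\ne i})$ is the outcome of a measurement on the $i$th received pulse, with all other pulses serving as independent ancillas. ∎

### 2. Proof of Result 2: the binary alphabet

Let $X$ have prior $(\pi,1-\pi)$ and put $v=2\sqrt{\pi(1-\pi)}$. Then $H(X)=\mathcal E(v)$. Eve's average state has determinant $\kappa^2v^2/4$ on the span of her two states, so its entropy is $\mathcal E(\kappa v)$. Hence

$$H(X|E)=\Gamma(v):=\mathcal E(v)-\mathcal E(\kappa v).$$

With $\varrho=\sqrt{1-v^2}$, differentiation gives

$$\mathcal E'(v)\ln2=\frac{v\operatorname{artanh}\varrho}{\varrho},\qquad\mathcal E''(v)\ln2=\frac{\operatorname{artanh}\varrho-\varrho}{\varrho^3}>0,\tag{B2}$$

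$$v^2\mathcal E''(v)\ln2=\frac13-\sum_{j\ge1}\Big(\frac1{2j+1}-\frac1{2j+3}\Big)\varrho^{2j}.$$

The last expression increases with $v$. Therefore $v^2\Gamma''(v)=v^2\mathcal E''(v)-(\kappa v)^2\mathcal E''(\kappa v)\ge0$. Since $\Gamma'(0)=0$, the function $\Gamma$ is convex and increasing.

Now take the uniform prior and any measurement. Let $v_y$ be the parameter of the posterior given $y$. A measurement cannot decrease fidelity, so

$$\sum_yP(y)v_y=\sum_y\sqrt{P(y|+)P(y|-)}\ge|\langle\sqrt{t\mu}|{-\sqrt{t\mu}}\rangle|=e^{-2t\mu}.$$

Jensen's inequality yields

$$I(X;Y|E)=\Gamma(1)-\sum_yP(y)\Gamma(v_y)\le\Gamma(1)-\Gamma(e^{-2t\mu}).$$

The Helstrom measurement has $v_y=e^{-2t\mu}$ for both outcomes, so it attains equality. This is Eq. (8).

To first order in $t$, the rate is $2t\mu\,\Gamma'(1)$ with $\kappa^2=1-e^{-4\mu}$. Equation (B2) then gives Eq. (9), because $\kappa^2e^{2\mu}\operatorname{artanh}(e^{-2\mu})=\sinh(2\mu)\ln\coth\mu$. ∎

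### 3. Proof of Result 3

Purify each user's bit with a qubit. We use three published facts.

- The key rate is at most the entanglement of formation of the users' state, averaged over the announcement [26].
- For two qubits of concurrence $v$, the entanglement of formation is $\mathcal E(v)$ [27].
- A channel on one qubit multiplies the concurrence by at most the concurrence of its Choi state [28].

By convexity we may take the relay's POVM to have rank one. The lost light dephases each qubit by the factor $c=e^{-2(1-t)\mu}$, and the Choi state of this dephasing has concurrence $c$.

Before the dephasing is applied, a qubit and its received pulse are in the state

$$\sqrt{1-o}\,|\bar0\rangle|\text{even}\rangle+\sqrt o\,|\bar1\rangle|\text{odd}\rangle,\qquad o=\tfrac12(1-e^{-2t\mu})\le t\mu.$$

Here $|\bar0\rangle,|\bar1\rangle$ is the Hadamard basis, and the optical states are the normalized even and odd cat states.

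Outcome $z$ leaves a vector $\sum_{ij}m^z_{ij}|\bar i\bar j\rangle$, of squared norm $p_z$ and normalized concurrence $v_z$. Completeness of the POVM gives $\sum_z(|m^z_{01}|^2+|m^z_{10}|^2)\le2o$ and $\sum_z|m^z_{11}|^2=o^2$. Moreover,

$$p_zv_z=2|\det m^z|\le|m^z_{01}|^2+|m^z_{10}|^2+2\sqrt{p_z}\,|m^z_{11}|.$$

For any set of outcomes of total probability $P$, Cauchy–Schwarz therefore gives $\sum p_zv_z\le2o(1+\sqrt P)\le4o$. In particular, the outcomes with $v_z>\sqrt t$ have $P\le4o/\sqrt t$.

Split the outcomes at $v_z=\sqrt t$. Since $\mathcal E$ is convex and increasing with $\mathcal E(0)=0$,

$$R\le\sum_zp_z\mathcal E(c^2v_z)\le2o\Big(1+\sqrt{4o/\sqrt t}\Big)\mathcal E(c^2)+4o\,\frac{\mathcal E(\sqrt t)}{\sqrt t}.$$

Because $\mathcal E'(0)=0$, the first bound in Eq. (10) follows as $t\to0$.

Topsøe's inequality $h(p)\le[4p(1-p)]^{1/\ln4}$ [29] gives $\mathcal E(v)\le v^{1/\ln2}$. The second bound follows from $2\mu e^{-4\mu/\ln2}\le\ln2/(2e)$. ∎

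### 4. Proof of Result 4: lower bound

Let $\alpha$ be circular Gaussian with $\mathbb E|\alpha|^2=\nu$, and let $Y$ be the heterodyne outcome. The posterior of $\alpha$ is Gaussian with variance $\nu/(1+t\nu)$. Hence

$$I(X;Y)-I(Y;E)=\log_2(1+t\nu)-g\big((1-t)\nu\big)+g\Big(\frac{(1-t)\nu}{1+t\nu}\Big).$$

As $\nu\to\infty$, this tends to the right side of Eq. (11).

It remains to make both variables finite, at fixed $\nu$. A sufficiently fine finite partition $Y'$ of $Y$ loses arbitrarily little of $I(X;Y)$, and it does not increase $I(Y;E)$.

Fix such a partition, and round $\alpha$ to finite grids of growing range and resolution. Then $H(Y'|X)$ converges by dominated convergence. The state of $Y'E$ converges in trace norm. So $H(Y'|E)$ also converges, because its continuity bound depends only on the size of $Y'$ [30]. ∎

### 5. Proof of Result 4: upper bound

We use nats in this subsection. Define $\ell(a,b)=a\ln(a/b)-a+b\ge0$. This function is homogeneous of degree one, and $\ell(a,b+b')\le\ell(a,b)+b'$ for $b'\ge0$. The plan is to bound $I(X;Y|E)$ by Eve's loss in predicting the probability of each outcome $y$.

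*(a) Reduction to prediction.* Fix an alphabet and a rank-one POVM, so that $\sum_y|\phi_y\rangle\langle\phi_y|\le\mathbb 1$ on the whole mode. Put $q_y=|\langle\phi_y|\sqrt t\alpha\rangle|^2$. Let $\rho$ be Eve's average state, and let $\rho_y$ be the same average weighted by $q_y$. Then

$$I(X;Y|E)=\sum_y\big[\mathbb E\,q_y\ln q_y-\operatorname{tr}\rho_y(\ln\rho_y-\ln\rho)\big].$$

Apply the data-processing inequality to each term separately. We may use a measurement on $E$ that depends on $y$, with outcome $O_y$. The $y$th term is then at most $\mathbb E\,\ell(q_y,\mathbb E[q_y|O_y])$. The conditional mean minimizes the expected loss $\ell$. So for any positive functions $\hat q_y(O_y)$,

$$I(X;Y|E)\le\sum_y\mathbb E\,\ell(q_y,\hat q_y).\tag{B3}$$

*(b) A Poisson estimator.* Let $b_0=\frac12$, $b_1=2$ and $b_j=j+\frac34$ for $j\ge2$. Braess and Sauer [31] consider $j$ successes in $m$ Bernoulli trials of bias $\vartheta$. They prove that the estimate $\hat\vartheta=b_j/(b_j+b_{m-j})$ has worst-case expected relative entropy $(1+o(1))/(2m)$.

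That relative entropy is at least $\ell(\vartheta,\hat\vartheta)$. Put $\vartheta=\Lambda/m$, multiply by $m$ and let $m\to\infty$. Since $m\hat\vartheta\to b_j$, Fatou's lemma gives

$$\mathbb E\,\ell(\Lambda,b_j)\le\tfrac12\qquad\text{for }j\sim\text{Poisson}(\Lambda)\text{ and all }\Lambda\ge0.\tag{B4}$$

*(c) A continuity estimate.* For $a,a'\ge0$ and $b>0$,

$$\Big|\sqrt{\ell(a^2,b)}-\sqrt{\ell(a'^2,b)}\Big|\le|a-a'|\sqrt{2+\ln_+\frac{\max(a,a')^2}b},\tag{B5}$$

where $\ln_+=\max(\ln,0)$.

To see this, put $\chi=\ln(a^2/b)$. The squared derivative of $\sqrt{\ell(a^2,b)}$ with respect to $a$ is $\chi^2/(\chi-1+e^{-\chi})$. For $\chi\le0$ the denominator is at least $\chi^2/2$. For $\chi\ge0$ it is at least $\chi^2/(2+\chi)$, because $(2+\chi)e^{-\chi}\ge2-\chi$. So the squared derivative is at most $2+\max(\chi,0)$.

*(d) Eve's first measurement.* Take $t\le1/4$ and put $t'=1-t-t^{1/4}>0$. Eve splits her pulse into $|t^{1/8}\alpha\rangle|\sqrt{t'}\alpha\rangle$. She heterodynes the first part and rescales the result to an estimate $W$ of $\alpha$. Then $\xi=\sqrt t(\alpha-W)$ is circular Gaussian with $\mathbb E|\xi|^2=t^{3/4}$, whatever the alphabet.

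Let $|\phi'_y\rangle$ be $|\phi_y\rangle$ displaced by $-\sqrt tW$. Then $q_y=|\langle\phi'_y|\xi\rangle|^2$, where $|\xi\rangle$ is a coherent state. In terms of number states, define

$$c_y=\langle\phi'_y|0\rangle,\quad u_y=\langle\phi'_y|1\rangle,\quad v_y=c_y+u_y\xi,\quad\tau_y=\sum_{j\ge0}2^{-j}|\langle\phi'_y|j\rangle|^2.$$

These satisfy $\sum_y|u_y|^2\le1$ and $\sum_y\tau_y\le2$. Using $e^{-x/2}\ge1-x/2$, we also have

$$\sum_y\big(\sqrt{q_y}-|v_y|\big)^2\le\big\||\xi\rangle-|0\rangle-\xi|1\rangle\big\|^2=2+|\xi|^2-2(1+|\xi|^2)e^{-|\xi|^2/2}\le|\xi|^4.\tag{B6}$$

Cauchy–Schwarz gives $q_y\le\tau_ye^{|\xi|^2}$ and $|v_y|^2\le\tau_y(1+2|\xi|^2)$. Hence

$$\max(q_y,|v_y|^2)\le\tau_ye^{2|\xi|^2}.\tag{B7}$$

*(e) Eve's second measurement.* If $u_y\ne0$, write $v_y=\sqrt t\,u_y(\alpha-\alpha_y)$. The point $\alpha_y=W-c_y/(\sqrt t\,u_y)$ is known to Eve. She displaces her remaining pulse by $-\sqrt{t'}\alpha_y$ and counts $j$ photons. The count is Poisson with mean $\Lambda=t'|\alpha-\alpha_y|^2$, and $|v_y|^2=t|u_y|^2\Lambda/t'$. Set

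$$\hat q_y=\frac{t|u_y|^2}{t'}\,b_j+t^2\tau_y.$$

If $u_y=0$, set $\hat q_y=|c_y|^2+t^2\tau_y$ instead. Applying Eq. (B4) conditionally on $\alpha$ and $W$ gives

$$\sum_y\mathbb E\,\ell(|v_y|^2,\hat q_y)\le\frac t{2t'}+2t^2.\tag{B8}$$

*(f) Combining the estimates.* Apply Eq. (B5) with $a=\sqrt{q_y}$, $a'=|v_y|$ and $b=\hat q_y\ge t^2\tau_y$. By Eq. (B7), the logarithm is at most $2|\xi|^2+2\ln(1/t)$. Minkowski's inequality with Eqs. (B3), (B6) and (B8) yields

$$\begin{aligned}\sqrt{I(X;Y|E)}&\le\sqrt{\frac t{2t'}+2t^2}+\sqrt{\mathbb E\,|\xi|^4\big(2+2|\xi|^2+2\ln(1/t)\big)}\\&=\sqrt{\frac t{2t'}+2t^2}+\sqrt{4t^{3/2}\big(1+\ln(1/t)\big)+12t^{9/4}}.\end{aligned}$$

The right side depends on neither the alphabet nor the measurement. Squaring and converting to bits gives Eq. (12). ∎

## References

[1] C. H. Bennett and G. Brassard, Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing, 175 (1984).

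[2] S. Pirandola, R. Laurenza, C. Ottaviani and L. Banchi, Nat. Commun. 8, 15043 (2017).

[3] M. Lucamarini, Z. L. Yuan, J. F. Dynes and A. J. Shields, Nature 557, 400 (2018).

[4] H.-K. Lo, M. Curty and B. Qi, Phys. Rev. Lett. 108, 130503 (2012); S. L. Braunstein and S. Pirandola, ibid. 108, 130502 (2012).

[5] S. Pirandola, Commun. Phys. 2, 51 (2019).

[6] X. Ma, P. Zeng and H. Zhou, Phys. Rev. X 8, 031043 (2018); X.-B. Wang, Z.-W. Yu and X.-L. Hu, Phys. Rev. A 98, 062323 (2018).

[7] C. Cui, Z.-Q. Yin, R. Wang, W. Chen, S. Wang, G.-C. Guo and Z.-F. Han, Phys. Rev. Applied 11, 034053 (2019), arXiv:1807.02334.

[8] M. Curty, K. Azuma and H.-K. Lo, npj Quantum Inf. 5, 64 (2019).

[9] J. Lin and N. Lütkenhaus, Phys. Rev. A 98, 042332 (2018).

[10] I. W. Primaatmaja et al., arXiv:1901.01942; R. Wang et al., arXiv:1904.07074.

[11] K. Maeda, T. Sasaki and M. Koashi, Nat. Commun. 10, 3140 (2019); G. Currás-Lorenzo et al., npj Quantum Inf. 7, 22 (2021).

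[12] S. Pirandola, arXiv:2611.14044; M. Ishihara et al., arXiv:2611.17970; M. Wu et al., arXiv:2612.09679.

[13] K. Azuma, K. Tamaki and W. J. Munro, Nat. Commun. 6, 10171 (2015); C. Panayi, M. Razavi, X. Ma and N. Lütkenhaus, New J. Phys. 16, 043005 (2014).

[14] M. S. Winnel, J. J. Guanzon, N. Hosseinidehaj and T. C. Ralph, arXiv:2203.13924.

[15] M. S. Winnel, S. Juárez, C. Perumangatt, T. Paraiso and R. M. Stevenson, arXiv:2604.16174.

[16] I. Devetak and A. Winter, Proc. R. Soc. A 461, 207 (2005).

[17] R. Renner, *Security of Quantum Key Distribution*, arXiv:quant-ph/0512258.

[18] See, e.g., W. Stacey, R. Annabestani, X. Ma and N. Lütkenhaus, arXiv:1408.4426.

[19] P. W. Shor and J. Preskill, Phys. Rev. Lett. 85, 441 (2000).

[20] M. Koashi, New J. Phys. 11, 045018 (2009).

[21] K. Tamaki, M. Curty, G. Kato, H.-K. Lo and K. Azuma, Phys. Rev. A 90, 052314 (2014).

[22] M. N. Notarnicola, M. Jarzyna, S. Olivares and K. Banaszek, arXiv:2306.11493.

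[23] C. Weedbrook et al., Phys. Rev. Lett. 93, 170504 (2004).

[24] R. García-Patrón, S. Pirandola, S. Lloyd and J. H. Shapiro, Phys. Rev. Lett. 102, 210501 (2009).

[25] M. Christandl, A. Ekert, M. Horodecki, P. Horodecki, J. Oppenheim and R. Renner, *Unifying classical and quantum key distillation*, Proc. TCC 2007, 456.

[26] K. Horodecki, M. Horodecki, P. Horodecki and J. Oppenheim, Phys. Rev. Lett. 94, 160502 (2005). The bound there is the relative entropy of entanglement, which is at most the entanglement of formation.

[27] W. K. Wootters, Phys. Rev. Lett. 80, 2245 (1998).

[28] T. Konrad et al., Nat. Phys. 4, 99 (2008).

[29] F. Topsøe, J. Inequal. Pure Appl. Math. 2, Article 25 (2001).

[30] A. Winter, Commun. Math. Phys. 347, 291 (2016).

[31] D. Braess and T. Sauer, *Bernstein polynomials and learning theory*, J. Approx. Theory 128, 187 (2004).
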